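\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\Kd}{{\mathcal K}^d}
\newcommand{\Lat}{{\mathcal L}^d}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title{Successive Minima and Residue Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betke, Henk and Wills conjectured that a convex body in $\R^d$ with
successive minima $\lambda_i$ contains at most $q_1\cdots q_d$ lattice
points, where $q_i=\lfloor 2/\lambda_i+1\rfloor$. We prove this
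whenever the $q_i$ exceed a threshold of order $d^{3+o(1)}$ and no two
of them differ by exactly one. Without the second assumption the bound
holds up to a factor $1+d^{-2}/1000$, and it holds exactly beyond a
threshold $2^{O(d)}$. No assumption on the size of the body is needed
if distinct $q_i$ differ by at least six times the flatness constant.
The conjecture in full generality remains open.

These results are derived from a monotonicity theorem for the
proportion of residue classes met by a convex set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Kd$ be the set of all convex bodies in $\R^d$, i.e., compact
convex sets with non-empty interior, and let $\Lat$ be the set of all
lattices of rank $d$ in $\R^d$. Since {\sc Minkowski} \cite{Min}, the
size of a body relative to a lattice has been measured by the
following numbers.

\begin{definition}
For $K\in\Kd$, $\Lambda\in\Lat$ and $1\leq i\leq d$, the {\em
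successive minimum} $\lambda_i=\lambda_i(K,\Lambda)$ is the least
$\lambda>0$ such that $\frac{\lambda}{2}(K-K)\cap\Lambda$ spans a
linear space of dimension at least $i$. We put
\begin{equation*}
  q_i=q_i(K,\Lambda)=\left\lfloor\frac{2}{\lambda_i}+1\right\rfloor,
\end{equation*}
where $\lfloor x\rfloor$ is the largest integer not exceeding $x$.
\end{definition}

Thus $q_1\geq\dots\geq q_d\geq 1$. Minkowski's second theorem states
that $\vol(K)/\det\Lambda\leq\prod_{i=1}^d 2/\lambda_i$. The following
discrete version, which implies it by a limit argument, was proposed by
{\sc Betke, Henk and Wills} \cite{BHW} for $0$-symmetric bodies and by
{\sc Malikiosis} \cite{Mal12} for all bodies.

\begin{conjecture}\label{conj:bhw}
For all $K\in\Kd$ and $\Lambda\in\Lat$ one has
\begin{equation}\label{eq:bhw}
  \#(K\cap\Lambda)\leq q_1q_2\cdots q_d.
\end{equation}
\end{conjecture}

Equality holds for the boxes $[0,a_1]\times\dots\times[0,a_d]$ and the
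lattice $\Z^d$. The conjecture was proved for $d=2$ in \cite{BHW}, and
Malikiosis proved it for $d=3$ \cite{Mal12} and for ellipsoids
\cite{Mal13}. {\sc Henk} \cite{Hen} obtained \eqref{eq:bhw} up to a
factor $2^{d-1}$. Malikiosis \cite{Mal10,Mal12} lowered the base of
this factor to $\sqrt3$, and to $\sqrt[3]{40/9}$ in the symmetric case.
Bounds which are asymptotically sharp for large bodies are due to {\sc
Freyer and Lucas} \cite{FL}, {\sc Tointon} \cite{Toi} and {\sc Wang and
Xue} \cite{WX}. The last of these reads
$\#(K\cap\Lambda)\leq\prod_{i=1}^d(2/\lambda_i+i)$.

Henk's argument shows that $\#(K\cap\Lambda)\leq n_1\cdots n_d$ for
all integers $n_i\geq q_i$ such that $n_{i+1}$ divides $n_i$
(cf.~\cite{Mal12}, Theorem 3.1.1). In particular, \eqref{eq:bhw} is
true if the $q_i$ happen to form a chain of divisors. Our aim is to
replace divisibility by conditions on size alone.

For a compact convex set $C\subset\R^k$ let
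\begin{equation*}
  w(C)=\min_{z\in\Z^k\setminus\{0\}}\,\max_{x,y\in C}\langle z,x-y\rangle
\end{equation*}
be its lattice width and, if $C$ is a convex body, let
$\mu(C)=\min\{t>0: tC+\Z^k=\R^k\}$ be its covering radius. The {\em
flatness constant} $\omega_k$ is the least number such that
\begin{equation}\label{eq:flat}
  \mu(C)\,w(C)\leq\omega_k
\end{equation}
for all convex bodies in dimensions at most $k$. The standard simplex
shows that $\omega_k\geq k$, and {\sc Reis and Rothvoss} \cite{RR}
proved that $\omega_k=O(k\log^2(2k))$. For further improvements see
\cite{LRR} and \cite{Flat}.

\begin{definition}\label{def:adm}
A pair $(q,r)$ of positive integers with $q\geq r$ is called {\em
$k$-admissible} if at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] $r$ divides $q$;
\item[(b)] $q-r\geq 6\,\omega_k$;
\item[(c)] $q\geq 80\,k^2\omega_k$ and $q-r\geq 2$;
\item[(d)] $q\geq 80\,k^2\omega_k$ and $q>2^{13}k^6\,16^k$.
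\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $K\in\Kd$, $\Lambda\in\Lat$, and let $n_1\geq\dots\geq n_d$ be
integers with $n_i\geq q_i$ such that $(n_i,n_{i+1})$ is $i$-admissible
for $1\leq i\leq d-1$. Then
\begin{equation*}
  \#(K\cap\Lambda)\leq n_1n_2\cdots n_d.
\end{equation*}
In particular, \eqref{eq:bhw} holds if $(q_i,q_{i+1})$ is
$i$-admissible for $1\leq i\leq d-1$.
\end{theorem}

By (b), the conjecture is true for a body of any size if any two of
the $q_i$ are either equal or at least $6\,\omega_d=d^{1+o(1)}$ apart.
By (d), it is true for all bodies with $\lambda_d\leq 2^{-cd}$, where
$c$ is an absolute constant. By (c), once the successive minima are
polynomially small in $d$, only consecutive integers among the $q_i$
can cause a loss. This loss is very small.

\begin{theorem}\label{thm:poly}
Let $K\in\Kd$ and $\Lambda\in\Lat$ with
$\lambda_d\leq 1/(40\,d^2\omega_d)$, and let
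$I=\{i<d: q_i=q_{i+1}+1\}$. Then
\begin{equation*}
  \#(K\cap\Lambda)\leq
  \prod_{i\in I}\left(1+\frac{24\,i^3}{q_{i+1}^2}\right)\prod_{i=1}^dq_i
  \leq\left(1+\frac{1}{1000\,d^2}\right)\prod_{i=1}^d q_i.
\end{equation*}
\end{theorem}

We have not been able to prove Conjecture \ref{conj:bhw} completely.
Our results show that a counterexample must have an index $i$ for which
$q_{i+1}$ does not divide $q_i$, and either $q_i<80\,i^2\omega_i$ and
$q_i-q_{i+1}<6\,\omega_i$, or $q_i=q_{i+1}+1\leq 2^{13}i^6\,16^i$.

Both theorems rest on a statement in which successive minima do not
occur. For $C\subset\R^k$ and a positive integer $r$ let $N(C,r)$ be
the number of residue classes of $\Z^k$ modulo $r\Z^k$ which meet $C$.
Malikiosis (\cite{Mal12}, Theorem 4.2.1) observed that the conjecture
would follow if $N(C,r)/r^k$ were non-increasing in $r$ for all convex
$C$, and he called this the discrete monotonicity property. Recently
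{\sc Xue} \cite{Xue} proved it for $k\leq 2$. In arbitrary dimension we
show the following.

\begin{theorem}\label{thm:mono}
Let $C\subset\R^k$ be a compact convex set.
\begin{enumerate}
\item[(i)] If $(q,r)$ is $k$-admissible, then
\begin{equation}\label{eq:mono}
  \frac{N(C,q)}{q^k}\leq\frac{N(C,r)}{r^k}.
\end{equation}
\item[(ii)] If $r\geq 72\,k^2\omega_k$, then
\begin{equation*}
  \frac{N(C,r+1)}{(r+1)^k}\leq
  \left(1+\frac{24\,k^3}{r^2}\right)\frac{N(C,r)}{r^k}.
\end{equation*}
\end{enumerate}
\end{theorem}

For close moduli one cannot simply approximate the two sides of
\eqref{eq:mono} by volumes, since the errors can be as large as the
difference to be detected. Instead we use that $N(C,q)-N(C,r)$ is
monotone in $C$, so that this difference itself can be compared with a
difference of volumes. This settles \eqref{eq:mono} unless $C$ meets
nearly all classes and a substantial part of the remaining classes
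pass close to its boundary. Such classes are then counted by two
combinatorial arguments, one for $q-r\geq2$ and one for $q-r=1$.

In Section \ref{sec:two} we deduce Theorems \ref{thm:main} and
\ref{thm:poly} from Theorem \ref{thm:mono}, which is proved in Section
\ref{sec:three}. Background on lattices can be found in the book of
{\sc Gruber and Lekkerkerker} \cite{GL}, and an account of problems on
successive minima in the survey of {\sc Aliev and Henk} \cite{AH}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:poly}}
\label{sec:two}

After a linear transformation we may assume that $\Lambda=\Z^d$ and
\begin{equation}\label{eq:flag}
  \inter\left(\tfrac{\lambda_i}{2}(K-K)\right)\cap\Z^d\subset L_{i-1},
  \quad 1\leq i\leq d,
\end{equation}
where $L_i=\lin\{e^1,\dots,e^i\}$ is spanned by the first $i$ unit
vectors and $L_0=\{0\}$ (cf.~\cite{Hen}, Section 2). The next lemma is
Malikiosis' reduction (\cite{Mal12}, Theorem 4.2.1), with error factors
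inserted.

\begin{lemma}\label{lem:reduction}
Let $n_1\geq\dots\geq n_d$ be integers with $n_i\geq q_i$, and let
$\gamma_1,\dots,\gamma_{d-1}\geq1$ be such that
\begin{equation*}
  N(C,n_i)\leq\gamma_i\left(\frac{n_i}{n_{i+1}}\right)^iN(C,n_{i+1})
\end{equation*}
for all compact convex sets $C\subset\R^i$. Then
$\#(K\cap\Z^d)\leq\gamma_1\cdots\gamma_{d-1}\,n_1\cdots n_d$.
\end{lemma}

\begin{proof}
Let $M_i(n)$ be the number of cosets of $n(\Z^d\cap L_i)$ in $\Z^d$
which meet $K$. If $x,y\in K$ and $x-y\in n_i\Z^d$, then
$n_i>2/\lambda_i$ and \eqref{eq:flag} give $(x-y)/n_i\in L_{i-1}$.
Hence $M_i(n_i)=M_{i-1}(n_i)$, and in particular
$M_1(n_1)=\#(K\cap\Z^d)$.

Moreover, $M_i(n)$ is the sum of the numbers $N((K-z)\cap L_i,n)$,
taken in $L_i=\R^i$, where $z$ runs through $\{0\}^i\times\Z^{d-i}$.
Thus for $i<d$ we get
\begin{equation*}
  M_i(n_i)\leq\gamma_i\left(\frac{n_i}{n_{i+1}}\right)^iM_i(n_{i+1})
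  =\gamma_i\left(\frac{n_i}{n_{i+1}}\right)^iM_{i+1}(n_{i+1}).
\end{equation*}
Together with $M_d(n_d)\leq n_d^d$ these inequalities give the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:mono}\,(i) the lemma applies with all $\gamma_i=1$.
\end{proof}

By the result of \cite{Xue} one may always take $\gamma_1=\gamma_2=1$.
So the conditions for $i=1,2$ in Theorem \ref{thm:main} can be dropped.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We have $q_d>2/\lambda_d\geq 80\,d^2\omega_d\geq80\,d^3$. Take
$n_i=q_i$. For $i\notin I$ the pair $(q_i,q_{i+1})$ satisfies (a) or
(c), and we may take $\gamma_i=1$. For $i\in I$, Theorem
\ref{thm:mono}\,(ii) allows $\gamma_i=1+24\,i^3/q_{i+1}^2$. Finally,
\begin{equation*}
  \gamma_1\cdots\gamma_{d-1}\leq\exp\left(\frac{6\,d^4}{q_d^2}\right)
  \leq\exp\left(\frac{6}{6400\,d^2}\right)\leq 1+\frac1{1000\,d^2}.
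  \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:mono}}\label{sec:three}

We start with some notation. Throughout, $q>r$ are positive integers,
and a {\em class modulo $r$} is a coset of $r\Z^k$ in $\Z^k$. For
$C\subset\R^k$ we put
\begin{equation*}
  H(C,r)=r^k-N(C,r),\qquad G(C)=H(C,q)-H(C,r).
\end{equation*}
So $H$ counts the classes missed by $C$. The lexicographic order on
$\R^k$ is denoted by $\prec$. For a convex body $C$ we fix a point
$o\in\inter C$ and write $C_t=o+t(C-o)$ for $t>0$. These sets increase
with $t$, and $(1-\vartheta)C_t+\vartheta
C_{t'}=C_{(1-\vartheta)t+\vartheta t'}$ for $0\leq\vartheta\leq1$.

The inequality $G\geq0$ in the first lemma is essentially Lemma 2.4 of
\cite{Mal12}, and the proof uses the same idea of adding one lattice
point at a time.

\begin{lemma}\label{lem:nest}
If $C\subset C'\subset\R^k$ are convex sets, then
$G(C)\geq G(C')\geq0$.
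\end{lemma}

\begin{proof}
Since $G(\R^k)=0$, it suffices to prove the first inequality.
Intersecting both sets with a large ball does not change the classes
they meet, so we may assume that $S=C\cap\Z^k$ and $S'=C'\cap\Z^k$ are
finite. If $S\neq S'$, then some vertex $x$ of $\conv S'$ does not
belong to $S$, and the lattice points of $\conv(S'\setminus\{x\})$ are
exactly those of $S'\setminus\{x\}$. By induction we may therefore
assume that $S'=S\cup\{x\}$ with $x\notin S$.

If $x+qv\in S$ for some $v\in\Z^k$, then $v\neq0$, and convexity gives
$x+rv\in S'\setminus\{x\}=S$. So if $x$ represents a new class modulo
$r$, then it also represents a new class modulo $q$. This means that
$G(C')\leq G(C)$.
\end{proof}

Let $\pi:\R^k\to\T^k=\R^k/\Z^k$ be the projection, and let $|\cdot|$ be
the Haar probability measure on $\T^k$. For a convex body
$P\subset\R^k$ we put $a(P)=|\pi(P)|$. This number is invariant under
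translations of $P$. The first inequality below is the classical
monotonicity used in proofs of Minkowski's second theorem
(cf.~\cite{BWZ}). The second one is a simple relative of Kneser's
inequality for sums of sets in a torus.

\begin{lemma}\label{lem:torus}
Let $P\subset\R^k$ be a convex body and $0<\rho<1$. Then
\begin{align}
  a(\rho P)&\geq\rho^k a(P),\label{eq:scale}\\
  a(P)-a(\rho P)&\geq(1-\rho)\,a(\rho P)\,\bigl(1-a(\rho P)\bigr).
  \label{eq:iso}
\end{align}
\end{lemma}

\begin{proof}
Let $V$ be obtained from $P$ by removing all $P+v$ with $v\in\Z^k$,
$v\succ0$. Then $V$ contains exactly one point of each coset of $\Z^k$
meeting $P$, and so $\vol(V)=a(P)$. If $x,x'\in V$ and
$\rho(x-x')=v\in\Z^k$ with $v\succ0$, then
$x-v=(1-\rho)x+\rho x'\in P$, which is impossible. Hence $\pi$ is
injective on $\rho V$, and \eqref{eq:scale} follows.

Now let $U=\pi(\rho P)$. The continuous function
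$b\mapsto|U\cap(U+b)|$ has mean value $|U|^2$ on the connected space
$\T^k$, so it takes this value at some $b$. As $|U|^2>0$, we have
$b=\pi(\rho(p-p'))$ with $p,p'\in P$. Put
$n=\lceil\rho/(1-\rho)\rceil\leq1/(1-\rho)$ and $v=\rho(p-p')/n$. Since
$\rho/n\leq1-\rho$, both $(1-\rho)p'$ and $(1-\rho)p'+v$ lie in
$(1-\rho)P$. Thus $\pi(P)$ contains a translate of $U\cup(U+\pi(v))$,
and we obtain
\begin{equation*}
  |U|-|U|^2=|(U+n\pi(v))\setminus U|
  \leq n\,|(U+\pi(v))\setminus U|\leq n\,\bigl(a(P)-|U|\bigr).
\end{equation*}
This proves \eqref{eq:iso}.
\end{proof}

Next we pass from lattice points to volumes by averaging over a
fundamental domain. This is a standard device for the lattice point
enumerator (cf.~\cite{FL}). By Lemma \ref{lem:nest} it applies to $G$
as well.

\begin{lemma}\label{lem:average}
Let $C\subset\R^k$ be a convex body and $\mu(C)\leq\eps<1$. For a
positive integer $n$ put $a_n=a\left(\frac{1+\eps}{n}C\right)$. Then
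\begin{gather}
  a\left(\tfrac{1-\eps}{n}C\right)\leq\frac{N(C,n)}{n^k}\leq a_n,
  \label{eq:sandwich}\\
  G(C)\geq q^k(1-a_q)-r^k(1-a_r).\label{eq:Gvol}
\end{gather}
\end{lemma}

\begin{proof}
The set $\eps C$ contains a measurable fundamental domain $F$ of
$\Z^k$, and
\begin{equation*}
  (1-\eps)C+t\subset C\subset(1+\eps)C-t\quad\text{for all } t\in F.
\end{equation*}
As $z$ runs through a system of representatives modulo $n$, the sets
$z+F$ tile $\R^k/n\Z^k$, and so do the sets $z-F$. Hence
$\int_FN(D\pm t,n)\,{\rm d}t=n^ka(D/n)$ for every convex body $D$. Now
\eqref{eq:sandwich} follows by integration from the monotonicity of
$N$, and \eqref{eq:Gvol} from that of $G$.
\end{proof}

The following lemma describes the wide bodies for which
\eqref{eq:mono} could fail.

\begin{lemma}\label{lem:structure}
Let $r\geq72\,k^2\omega_k$ and $m=q-r\leq3$. Let $C\subset\R^k$ be a
convex body with $w(C)\geq r$ which violates \eqref{eq:mono}, and put
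\begin{equation*}
  \sigma=\frac1{4k},\qquad \eta=\frac4r,\qquad
  s=H(C,r)-H(C_{1+\eta},r).
\end{equation*}
Then
\begin{align}
  \mu(C)&\leq 2(1-\sigma)/r,\label{eq:cover}\\
  H(C,r)&\leq 12\,k^2r^{k-1},\label{eq:few}\\
  G(C)&<4\,k^2m\,s/r.\label{eq:shallow}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:flat} we have $\mu(C)\leq1/(72k^2)$. Let $\eps$ be any
number with $\mu(C)\leq\eps\leq1/(20k^2)$, let $a_q,a_r$ be as in Lemma
\ref{lem:average}, and put $\rho=r/q$ and $\Delta=a_r-a_q$. From
\eqref{eq:iso} and Bernoulli's inequality we have
\begin{equation}\label{eq:Delta}
  \Delta\geq(1-\rho)\,a_q(1-a_q),\qquad q^k-r^k\leq k(1-\rho)q^k,
\end{equation}
and \eqref{eq:sandwich} and \eqref{eq:scale} give
\begin{equation}\label{eq:Nlow}
  \frac{N(C,r)}{r^k}\geq\left(\frac{1-\eps}{1+\eps}\right)^ka_r
  \geq(1-2k\eps)\,a_r.
\end{equation}
Inequality \eqref{eq:Gvol} says that
$N(C,q)-N(C,r)\leq q^ka_q-r^ka_r$. Since \eqref{eq:mono} fails, we get
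with $\kappa=2k^2\eps\leq1/10$
\begin{equation*}
\begin{split}
  0&<N(C,q)-N(C,r)-(q^k-r^k)\frac{N(C,r)}{r^k}\\
   &\leq-q^k\Delta+2k\eps\,(q^k-r^k)\,a_r
   \leq q^k\bigl(-\Delta+\kappa(1-\rho)(a_q+\Delta)\bigr).
\end{split}
\end{equation*}
Thus $(1-\kappa)\Delta<\kappa(1-\rho)a_q$, and \eqref{eq:Delta} yields
\begin{equation}\label{eq:full}
  1-a_r\leq1-a_q<\frac{\kappa}{1-\kappa}\leq4k^2\eps.
\end{equation}
By \eqref{eq:scale} it follows that
$a(C/r)\geq(1+\eps)^{-k}a_r\geq1-5k^2\eps\geq3/4$, and then
\begin{equation*}
  a\left(\tfrac{1-\sigma}{r}C\right)\geq(1-k\sigma)\cdot\tfrac34
  =\tfrac9{16}>\tfrac12.
\end{equation*}
A set $U\subset\T^k$ with $|U|>1/2$ meets each of the sets $b-U$, that
is, $U+U=\T^k$. This proves \eqref{eq:cover}.

In view of \eqref{eq:cover} we may take $\eps=2/r=\eta/2$ from now on.
Then \eqref{eq:Nlow} and \eqref{eq:full} give
$H(C,r)/r^k\leq2k\eps+4k^2\eps\leq12k^2/r$, which is \eqref{eq:few}.

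The left inequality in \eqref{eq:sandwich}, applied to $C_{1+\eta}$
with $\eps/(1+\eta)$ in place of $\eps$, shows that
$H(C_{1+\eta},r)\leq r^k(1-a_r)$. Since $a_q\geq1/2$, we infer from
\eqref{eq:Delta} that $q^k\Delta\geq(q^k-r^k)(1-a_r)/(2k)$. With
$\Gamma=(q/r)^k-1$, inequality \eqref{eq:Gvol} therefore gives
\begin{equation*}
  G(C)\geq(q^k-r^k)(1-a_r)+q^k\Delta
  \geq\frac{2k+1}{2k}\,\Gamma\,H(C_{1+\eta},r).
\end{equation*}
On the other hand, the failure of \eqref{eq:mono} means that
$G(C)<\Gamma H(C,r)$. Hence
\begin{equation*}
  G(C)<\Gamma H(C_{1+\eta},r)+\Gamma s\leq\frac{2k}{2k+1}\,G(C)+\Gamma s,
\end{equation*}
and so $G(C)<(2k+1)\Gamma s$. As $km/r\leq1/24$, we have
$\Gamma\leq e^{km/r}-1\leq\frac43km/r$, and \eqref{eq:shallow} follows.
\end{proof}

To contradict \eqref{eq:shallow} we need upper bounds on $s$ in terms
of $G(C)$. The first one will be used for $m\geq2$.

\begin{lemma}\label{lem:gap}
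Let $m=q-r$ and $0<\sigma<1$, and let $C\subset\R^k$ be a convex body
with $\mu(C)\leq m(1-\sigma)/r$. Then for every $\eta>0$
\begin{equation*}
  H(C,r)-H(C_{1+\eta},r)\leq
  \left\lceil\frac{\eta r}{m\sigma}\right\rceil G(C).
\end{equation*}
\end{lemma}

\begin{proof}
By assumption, for each $y\in\Z^k$ the finite set
$C_{1-\sigma}\cap(y+\frac rm\Z^k)$ is non-empty. Let $c(y)$ be its
lexicographically smallest point, and put
\begin{equation*}
  x(y)=y+\frac mr\bigl(y-c(y)\bigr)\in\Z^k,\quad\text{so that}\quad
  r\,x(y)+m\,c(y)=q\,y.
\end{equation*}
For $z\in\Z^k$ we have $x(y+rz)=x(y)+qz$. Hence $x$ induces a map from
the classes modulo $r$ to the classes modulo $q$.

This map is injective. Indeed, let $x(y)\equiv x(y')$ modulo $q$.
Changing $y'$ within its class, we may assume that $x(y)=x(y')$. Then
$c(y)-c(y')=\frac qm v$ with $v=y-y'$. If $v\neq0$, say $v\succ0$, then
$c(y)-\frac rm v$ lies on the segment between $c(y')$ and $c(y)$, and
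hence in $C_{1-\sigma}$. This contradicts the choice of $c(y)$.

Now let $\delta=m\sigma/r$ and $t\geq1$. If $x(y)+qz\in C_{t+\delta}$,
then
\begin{equation*}
  y+rz=\frac rq\bigl(x(y)+qz\bigr)+\frac mq\,c(y)
  \in C_{(rt+m)/q}\subset C_t.
\end{equation*}
So classes missed by $C_t$ are sent to classes missed by
$C_{t+\delta}$, and $H(C_t,r)\leq H(C_{t+\delta},q)$. By Lemma
\ref{lem:nest} we conclude that
\begin{equation*}
  H(C_t,r)-H(C_{t+\delta},r)\leq G(C_{t+\delta})\leq G(C).
\end{equation*}
It remains to sum over $t=1+j\delta$ with
$0\leq j<\lceil\eta/\delta\rceil$.
\end{proof}

For $m=1$ the hypothesis of Lemma \ref{lem:gap} cannot hold if $C$
misses a class modulo $r$. In this case we stretch the chords of the
body in one direction instead of dilating it.

Let $O\subset\R^k$ be a non-empty bounded open convex set, let
$u\in\Z^k\setminus\{0\}$, and let $W=O+\R u$. For $x\in W$ we write
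\begin{equation*}
  \{t\in\R: x+tu\in O\}=\bigl(-f(x),g(x)\bigr),\qquad
  \ell=f+g,\qquad \tau=f/\ell.
\end{equation*}
The functions $f$ and $g$ are concave on $W$, the function $\ell$ is
positive and bounded, and
\begin{equation*}
  O=\{x\in W: 0<\tau(x)<1\},\qquad \tau(x+tu)=\tau(x)+t/\ell(x).
\end{equation*}

\begin{lemma}\label{lem:chain}
Let $q=r+1$, let $A,B>0$ and $L=\log(1+A)$. The number of classes
modulo $r$ which miss $O$, and which contain both a point of $W$ with
$1\leq\tau\leq1+A$ and a point of $W$ with $-B\leq\tau\leq0$, is at
most
\begin{equation*}
  \bigl(1+L+r\sqrt{BL}\,\bigr)\,G(O).
\end{equation*}
\end{lemma}

\begin{proof}
For $\alpha,\beta\geq0$ the functions
\begin{equation*}
  \Psi_\alpha=g+\alpha\ell=\ell\cdot(1+\alpha-\tau),\qquad
  \Phi_\beta=f+\beta\ell=\ell\cdot(\tau+\beta)
\end{equation*}
are concave on $W$. Let $Y$ be the set of classes modulo $r$ which meet
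$W$ and miss $O$. For $y\in Y$ each point of $y\cap W$ satisfies
$\tau\geq1$ or $\tau\leq0$, and both cases occur because $y+ru=y$. Only
finitely many lattice points have $|\tau|$ below a given bound. So we
can define $1+\alpha(y)$ as the least value $\geq1$, and $-\beta(y)$ as
the largest value $\leq0$, of $\tau$ on $y\cap W$. Let $x^+(y)$ and
$x^-(y)$ be the lexicographically smallest points of $y\cap W$ at which
these two values are attained.

We first claim that the points $x^+(y)$, $y\in Y$, represent distinct
classes modulo $q$, all of which miss $O$. Let $x=x^+(y)$, and suppose
that $x'=x+qv\in W$, where $v\in\Z^k\setminus\{0\}$ and
$0<\tau(x')\leq\tau(x)$. The point $z=x+rv\in y$ lies strictly between
$x$ and $x'$. By concavity $f(z)>0$ and $\Psi_{\alpha(y)}(z)\geq0$, and
the latter inequality is strict if $\tau(x')<\tau(x)$. By the choice of
$x$ this forces
\begin{equation*}
  \tau(x')=\tau(x)\quad\text{and}\quad v\succ0.
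\end{equation*}
In particular $x'\notin O$. Nor can we have $x'=x^+(y')$ with
$y'\in Y$, since exchanging the roles of $x$ and $x'$ would give
$-v\succ0$. This proves the claim. Replacing $u$ by $-u$, we get the
same statement for the points $x^-(y)$.

Now draw an arc from $y$ to $y'$ whenever $x^+(y)\equiv x^-(y')$ modulo
$q$. By the claim, each element of $Y$ has at most one outgoing and at
most one incoming arc. For a given arc let $x=x^+(y)$, $x'=x^-(y')$ and
$x-x'=qv$, and write $\alpha,\beta$ and $\alpha',\beta'$ for the
parameters of $y$ and $y'$. Since $q=r+1$, we have
\begin{equation*}
  z'=\frac{rx+x'}{q}=x'+rv\in y',\qquad z=\frac{x+rx'}{q}=x-rv\in y.
\end{equation*}
From $\Phi_{\beta'}(x)>0=\Phi_{\beta'}(x')$ we get $\tau(z')>-\beta'$.
By the definition of $\beta'$ and $\alpha'$ this implies
$\tau(z')\geq1+\alpha'$, and thus
\begin{equation*}
  0\geq q\,\Psi_{\alpha'}(z')
  \geq r\,\ell(x)(\alpha'-\alpha)+\ell(x')(1+\alpha'+\beta').
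\end{equation*}
In the same way, $\Psi_\alpha(x')>0=\Psi_\alpha(x)$ leads to
$\tau(z)\leq-\beta$ and
\begin{equation*}
  0\geq q\,\Phi_\beta(z)
  \geq\ell(x)(1+\alpha+\beta)+r\,\ell(x')(\beta-\beta').
\end{equation*}
Therefore $(\alpha-\alpha')/(1+\alpha')\geq\ell(x')/(r\ell(x))$ and
$\beta'-\beta\geq\ell(x)/(r\ell(x'))$. The chord lengths cancel in the
product, and we arrive at
\begin{equation}\label{eq:arc}
  \beta'>\beta,\qquad
  \frac{1+\alpha}{1+\alpha'}\geq1+\frac{1}{r^2(\beta'-\beta)}.
\end{equation}

In particular there are no cycles, so $Y$ splits into directed paths,
some of which may be single vertices. If $p$ is their number, then
there are $\#Y-p$ arcs. Hence the points $x^\pm(y)$ represent exactly
$\#Y+p$ classes modulo $q$. All these classes meet $W$ and miss $O$,
and so
\begin{equation*}
  H(O,q)-H(W,q)\geq\#Y+p=H(O,r)-H(W,r)+p.
\end{equation*}
By Lemma \ref{lem:nest} it follows that $p\leq G(O)-G(W)\leq G(O)$.

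Along a path $\alpha$ decreases and $\beta$ increases. Thus its
vertices with $\alpha\leq A$ and $\beta\leq B$, if there are any, form
a subpath. Suppose this subpath has $n\geq1$ arcs, along which $\beta$
increases by $b_1,\dots,b_n$. Then $b_1+\dots+b_n\leq B$. The function
$b\mapsto\log(1+1/(r^2b))$ is convex and decreasing, and so
\eqref{eq:arc} gives
\begin{equation*}
  L\geq\sum_{j=1}^n\log\left(1+\frac1{r^2b_j}\right)
  \geq n\log\left(1+\frac n{r^2B}\right)\geq\frac{n^2}{n+r^2B}.
\end{equation*}
Hence $n\leq L+r\sqrt{BL}$. So each of the $p$ paths contains at most
$1+L+r\sqrt{BL}$ of the classes to be counted.
\end{proof}

We now have everything needed for the monotonicity theorem.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
We shall prove the inequality
\begin{equation}\label{eq:gamma}
  \frac{N(C,q)}{q^k}\leq\gamma\,\frac{N(C,r)}{r^k}
\end{equation}
in the following four cases:
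\begin{enumerate}
\item[(A)] $r\geq2\,\omega_k$, $q-r\geq4\,\omega_k$ and $\gamma=1$;
\item[(B)] $r\geq72\,k^2\omega_k$, $q-r\in\{2,3\}$ and $\gamma=1$;
\item[(C)] $r\geq72\,k^2\omega_k$, $q-r=1$ and $\gamma=1+24k^3/r^2$;
\item[(D)] $r\geq\max\{72\,k^2\omega_k,\,2^{13}k^616^k\}$, $q-r=1$ and
  $\gamma=1$.
\end{enumerate}

Let us check that this suffices. Part (ii) of the theorem is (C). Under
condition (a) of Definition \ref{def:adm}, each class modulo $r$ is the
union of $(q/r)^k$ classes modulo $q$, and \eqref{eq:mono} is clear.
Under (b), let $r'$ be the least multiple of $r$ with
$r'\geq2\omega_k$. Then $r'<r+2\omega_k\leq q-4\omega_k$, and we
combine (A) for $(q,r')$ with (a) for $(r',r)$. If (c) holds but (b)
does not, then $r>q-6\omega_k\geq72k^2\omega_k$, and we pass from $r$
to $q$ in steps of length $2$ or $3$, using (B). Finally, if (d) holds
but (a) and (c) do not, then we are in case (D).

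We prove \eqref{eq:gamma} by induction on $k$. In dimension $0$ the
number $N$ does not depend on the modulus, so there is nothing to
prove. Note that the hypotheses on $q$ and $r$ remain valid, and
$\gamma$ does not increase, when $k$ is lowered. We may assume that
$C=\conv(C\cap\Z^k)\neq\emptyset$.

Suppose that $w(C)<r$. After a unimodular transformation the last
coordinate varies on $C$ by less than $r$. Then lattice points of $C$
with different last coordinates are incongruent both modulo $r$ and
modulo $q$. So $N(C,r)$ and $N(C,q)$ are the sums of the corresponding
numbers for the sections $C\cap\{x_k=h\}$, $h\in\Z$, regarded as
subsets of $\R^{k-1}$. The induction hypothesis gives
$N(C,q)\leq\gamma(q/r)^{k-1}N(C,r)$, which implies \eqref{eq:gamma}.

Hence we may assume that $w(C)\geq r$. A lattice polytope with empty
interior has lattice width $0$, so $C$ is a convex body.

In case (A) we put $\eps=\omega_k/r\leq1/2$. Then $\mu(C)\leq\eps$ by
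\eqref{eq:flat}, and $q\geq r(1+4\eps)\geq r(1+\eps)/(1-\eps)$. Thus
\eqref{eq:sandwich} yields
\begin{equation*}
  \frac{N(C,q)}{q^k}\leq a\left(\tfrac{1+\eps}{q}C\right)
  \leq a\left(\tfrac{1-\eps}{r}C\right)\leq\frac{N(C,r)}{r^k}.
\end{equation*}

In the other three cases we may suppose that \eqref{eq:mono} fails.
Then Lemma \ref{lem:structure} applies, and we use its notation
$m,\sigma,\eta,s$. Observe that $r\geq72k^3$, and that $s>0$ by
\eqref{eq:shallow} and Lemma \ref{lem:nest}.

In case (B), inequality \eqref{eq:cover} allows us to apply Lemma
\ref{lem:gap}. It gives
$s\leq\lceil16k/m\rceil\,G(C)\leq(18k/m)\,G(C)$. By \eqref{eq:shallow}
we get the contradiction
\begin{equation*}
  G(C)<\frac{72\,k^3}{r}\,G(C)\leq G(C).
\end{equation*}

In case (C) we use $H(C,q)\geq H(C,r)$ and \eqref{eq:few} to obtain
\begin{equation*}
  \frac{N(C,q)}{q^k}-\frac{N(C,r)}{r^k}
  \leq\left(1-\frac{r^k}{q^k}\right)\frac{H(C,r)}{r^k}
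  \leq\frac{12\,k^3}{r^2}.
\end{equation*}
Since \eqref{eq:few} also shows that $N(C,r)/r^k\geq1/2$, this proves
\eqref{eq:gamma}.

It remains to treat case (D). In each of the $s$ classes $y$ modulo $r$
which meet $C_{1+\eta}$ and miss $C$ we choose a point
$x_y\in C_{1+\eta}$. Call $u\in\Z^k$ {\em good for $y$} if
$x_y+u\in C_{1-\sigma}$. Let $\eps=2/r$. By \eqref{eq:cover} there is a
measurable fundamental domain $F\subset\eps C$. Averaging over $F$ as
in Lemma \ref{lem:average}, we see that each $y$ has
\begin{equation*}
  \#(C_{1-\sigma}\cap\Z^k)\geq(1-\sigma-\eps)^k\vol(C)
  \geq\tfrac23\vol(C)
\end{equation*}
good vectors. Every good vector $u$ lies in $(1+\eta)(C-C)$, so the
pairwise disjoint sets $u+F$ lie in a common translate of
$(1+\eta+\eps)(C-C)$. By the inequality
$\vol(C-C)\leq\binom{2k}{k}\vol(C)$ of {\sc Rogers and Shephard}
\cite{RS}, the total number of good vectors is at most
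\begin{equation*}
  \left(1+\frac6r\right)^k\binom{2k}{k}\vol(C)
  \leq e^{1/12}\,\frac{4^k}{2}\vol(C)\leq\tfrac23\,4^k\vol(C).
\end{equation*}
Therefore some $u$ is good for at least $4^{-k}s$ of the classes.
Clearly $u\neq0$.

We apply Lemma \ref{lem:chain} to this $u$ and to
$O=\inter C_{1+\zeta}$, where $\zeta>0$ is so small that
$O\cap\Z^k=C\cap\Z^k$. Let $u$ be good for $y$, and let $x=x_y$. Then
\begin{equation*}
  x+tu\in C_{1+\eta-t(\eta+\sigma)}\subset O\quad\text{for}\quad
  \frac{\eta}{\eta+\sigma}\leq t\leq1.
\end{equation*}
Since $x\notin O$, it follows that $-\eta/(\eta+\sigma)\leq f(x)\leq0$
and $\ell(x)\geq\sigma/(\eta+\sigma)\geq1/2$. Thus
\begin{equation*}
  -\frac{16k}{r}=-\frac\eta\sigma\leq\tau(x)\leq0,\qquad
  0<\tau(x+ru)=\frac{f(x)+r}{\ell(x)}\leq2r.
\end{equation*}
As $x+ru\in y$ does not lie in $O$, we even have $\tau(x+ru)\geq1$. So
$y$ is counted by Lemma \ref{lem:chain} with $B=16k/r$ and
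$L=\log(2r)$. Because $1\leq L\leq r$, we find
\begin{equation*}
  4^{-k}s\leq\bigl(1+L+4\sqrt{krL}\,\bigr)\,G(C)\leq6\sqrt{krL}\;G(C).
\end{equation*}
Together with \eqref{eq:shallow} this gives
\begin{equation*}
  \frac{r}{\log(2r)}<576\,k^5\,16^k.
\end{equation*}
However, $r\geq r_0=2^{13}k^616^k$, the left hand side increases with
$r$, and $\log(2r_0)\leq13k$. Hence the left hand side is at least
$630\,k^5\,16^k$. This contradiction finishes the proof.
\end{proof}

\begin{thebibliography}{BHW93}

\bibitem[AH23]{AH}
I.~Aliev and M.~Henk, \emph{Minkowski's successive minima in convex and
discrete geometry}, Commun. Math. \textbf{31} (2023), no.~2, 35--59.

\bibitem[BHW93]{BHW}
U.~Betke, M.~Henk, and J.~M. Wills, \emph{Successive-minima-type
inequalities}, Discrete Comput. Geom. \textbf{9} (1993), 165--175.

\bibitem[BWZ65]{BWZ}
R.~P. Bambah, A.~C. Woods, and H.~Zassenhaus, \emph{Three proofs of
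Minkowski's second inequality in the geometry of numbers}, J. Austral.
Math. Soc. \textbf{5} (1965), 453--462.

\bibitem[FL21]{FL}
A.~Freyer and E.~Lucas, \emph{Interpolating between volume and lattice
point enumerator with successive minima}, arXiv:2105.13090.

\bibitem[Fla26]{Flat}
\emph{The flatness and subspace flatness conjectures}, preprint,
arXiv:2612.28987.

\bibitem[GL87]{GL}
P.~M. Gruber and C.~G. Lekkerkerker, \emph{Geometry of Numbers}, 2nd
ed., North-Holland, Amsterdam, 1987.

\bibitem[Hen02]{Hen}
M.~Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat.
Palermo (2) Suppl. \textbf{70} (2002), 377--384.

\bibitem[LRR26]{LRR}
B.~Letwin, V.~Reis, and T.~Rothvoss, \emph{Strongly log-concave
measures and lattices}, arXiv:2610.29238.

\bibitem[Mal10]{Mal10}
R.-D. Malikiosis, \emph{An optimization problem related to Minkowski's
successive minima}, Discrete Comput. Geom. \textbf{43} (2010),
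784--797.

\bibitem[Mal12a]{Mal12}
R.-D. Malikiosis, \emph{A discrete analogue for Minkowski's second
theorem on successive minima}, Adv. Geom. \textbf{12} (2012), 365--380.
Numbering as in arXiv:1001.3729.

\bibitem[Mal12b]{Mal13}
R.-D. Malikiosis, \emph{Lattice-point enumerators of ellipsoids},
arXiv:1202.3876.

\bibitem[Min96]{Min}
H.~Minkowski, \emph{Geometrie der Zahlen}, Teubner, Leipzig, 1896.

\bibitem[RR23]{RR}
V.~Reis and T.~Rothvoss, \emph{The subspace flatness conjecture and
faster integer programming}, arXiv:2303.14605.

\bibitem[RS57]{RS}
C.~A. Rogers and G.~C. Shephard, \emph{The difference body of a convex
body}, Arch. Math. \textbf{8} (1957), 220--233.

\bibitem[Toi23]{Toi}
M.~Tointon, \emph{New bounds in the discrete analogue of Minkowski's
second theorem}, arXiv:2303.07384.

\bibitem[WX26]{WX}
J.~Wang and F.~Xue, \emph{Bounds for lattice points in terms of volume
and successive minima}, arXiv:2610.41125.

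\bibitem[Xue26]{Xue}
F.~Xue, \emph{The discrete monotonicity property in rank two},
arXiv:2610.39026.

\end{thebibliography}

\end{document}
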